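\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Overdetermined problems for Pucci operators:\\ a proof without corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha>-1$ and let $\M$ be a Pucci operator with constants $a\le A$. We study
constant sign solutions of $|\nabla u|^\alpha\M(D^2u)+f(u)=0$ in a bounded domain, with
$u=0$ and $\partial_{\vec n}u=c$ on the boundary. For three classes of $f$, and for $a$
close to $A$, Birindelli and Demengel showed that a nontrivial solution is a radial
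function in a ball. We give a short proof, valid for all $0<a\le A$. The Neumann
condition prevents the moving plane from being stopped near the boundary alone, so
Hopf's lemma at an interior point suffices. No corner lemma, hodograph transform or
$C^2$ regularity of the solution is needed.
\end{abstract}

\section{Introduction}

This note gives a short proof of a theorem of Birindelli and Demengel \cite{BD} on the
problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
|\nabla u|^\alpha\M(D^2u)+f(u)=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
\partial_{\vec n}u=c&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega$ is a bounded domain, $\alpha>-1$, $c$ is a constant, and $\M$ is a Pucci
operator with ellipticity constants $a\le A$. For the nonlinearities listed in
Section~2, a $C^1$ viscosity solution of constant sign obeys the alternative
\[
u\equiv0,\qquad\text{or}\qquad\Omega\text{ is a ball and }u\text{ is radial.}
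\]

The model is Serrin's theorem \cite{Se} for $\Delta u=-1$, proved with Alexandrov's
moving planes. The delicate moment comes when the plane stops orthogonally to
$\partial\Omega$. The solution and its reflection then agree to second order at a
corner, and Serrin's corner lemma says that they coincide. That lemma fails for Pucci
operators. In \cite{BD} it is replaced by a barrier of homogeneity close to $2$, built
from an eigenvalue problem on a quarter sphere and played against a $C^{2,\kappa}$
estimate; this requires $a$ close to $A$. Silvestre and Sirakov \cite{SS} shortened the
argument by using homogeneous solutions in cones, and extended it to other operators.

The closest work is the recent paper of Sirakov \cite{Si}. He removes the restriction
on $a$ and $A$ when $\alpha=0$ and $f$ is Lipschitz, and also treats general
rotationally invariant uniformly elliptic operators, which we do not consider. He works
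with solutions that are $C^2$ up to the boundary, as provided for Pucci operators by the
Evans--Krylov theory, and he still analyses the corner. For $c\ne0$ he makes a
hodograph transform, straightens the resulting oblique boundary condition by a second
change of coordinates, and reflects evenly. For $c=0$ he combines a matrix estimate, a
barrier in a cone and a $C^{2,\kappa}$ expansion.

In our proof the corner never appears. Suppose $u>0$ and $c<0$, extend $u$ by zero, and
let $v$ be a reflection of $u$. Since $|\nabla u|\ge|c|-Cu$ near $\partial\Omega$, there
is a convex function $\Phi$ such that the slope of $\Phi(u)$ equals $|c|$ on
$\partial\Omega$ and \emph{exceeds} $|c|$ in a thin layer inside. Comparing slopes, we
see that $\Phi(v)-\Phi(u)$ cannot have a positive maximum at a point of $\partial\Omega$
where $v$ is small. For a suitable $\Phi$, the equation excludes such a maximum in
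$\Omega$ as well. This is Proposition~\ref{layer}. It implies that when the inequality
$v\le u$ first fails, it fails at a definite height. We thus get a contact point inside
$\Omega$, where the ordinary Hopf lemma applies.

The only tools are Hopf's barrier and the basic calculus of viscosity solutions. For
$\alpha=0$, $f$ Lipschitz and $u\in C^2(\overline\Omega)$, Section~3 reduces to Hopf's
lemma and the chain rule, and Lemma~\ref{grad} to the mean value theorem. The additional
work in those places serves to cover $C^1$ solutions, $\alpha\ne0$ and non-Lipschitz
$f$.

Several ideas come from earlier work. Berestycki and Nirenberg \cite{BN} avoided the
corner lemma for the Dirichlet problem by a maximum principle in thin sets (see
\cite{DS} for viscosity solutions); Proposition~\ref{layer} plays that role here. That
an interior level surface calls for no corner lemma was exploited in \cite{MS,CMS}, and
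in \cite{CMV} Serrin's theorem is deduced from a quantitative form of this observation.
Changing the unknown to obtain a comparison principle is classical; see for instance
\cite{BM}. The use of a weak comparison principle for $\alpha\neq0$ follows \cite{BD},
but no result of that paper is assumed.

Section~2 states the theorem. Section~3 derives the comparison principles we need from
a single formula. Section~4 contains the moving plane argument and the boundary layer
estimate.

\section{The main result}

Throughout, $\Omega\subset\R^N$ is a bounded connected open set of class $C^2$ with
outer unit normal $\vec n$, $\alpha>-1$, and $0<a\le A$. The operator $\M$ is one of
\[
\M^+(X)=A\operatorname{tr}X^+-a\operatorname{tr}X^-,\qquad
\M^-(X)=a\operatorname{tr}X^+-A\operatorname{tr}X^-.
\]
Both are positively homogeneous and satisfy $\M(X)-\M(Y)\ge\M^-(X-Y)$. The nonlinearity
belongs to one of three classes.
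\begin{description}
\item[Case 1.] $f$ is $C^1$ and nonincreasing.
\item[Case 2.] $f=h-g$, where $h$ and $g$ are continuous, odd and nondecreasing. On
$(0,\infty)$, $h(s)/s^{1+\alpha}$ is nonincreasing, and $g(s)/s^\beta$ is nondecreasing
for some $\beta>1+\alpha$.
\item[Case 3.] $f$ is Lipschitz and $\alpha=0$.
\end{description}

\begin{theo}\label{main}
In any of these cases, let $u\in C^1(\overline\Omega)$ be a viscosity solution of
\eqref{pb} with $u\ge0$ or $u\le0$. Then either $u\equiv0$ and $c=f(0)=0$, or $\Omega$
is a ball and $u$ is radial. In the second alternative $cu<0$ in $\Omega$, with one
exception: $c$ may vanish in Case 3 when $f(0)\ne0$ and $f(0)u\le0$.
\end{theo}

\begin{rema}
This is \cite[Theorem 2.1]{BD} with four hypotheses removed: $a$ close to $A$,
$\partial\Omega$ of class $C^{2,\kappa}$, $f(0)\ge0$ in Case 1, and $g>0$ or $g\equiv0$
on $(0,\infty)$ in Case 2.

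The exception is not mentioned in \cite{BD}, but it is necessary. Take $N=3$, $a=A=1$,
$\alpha=0$, and let $R$ be the first positive critical point of $\sin r/r$. Then
\[
u(x)=\frac{\sin|x|}{|x|}-\frac{\sin R}{R}
\]
is a positive solution in $B(0,R)$ with $f(s)=s+\sin R/R$ and $c=0$.
\end{rema}

The choice $h(s)=\lambda|s|^\alpha s$, $g=0$ gives the following.

\begin{cor}
If a principal Dirichlet eigenfunction of $|\nabla u|^\alpha\M(D^2u)$ belongs to
$C^1(\overline\Omega)$ and has constant normal derivative, then $\Omega$ is a ball.
\end{cor}

\section{Preliminary results: comparison principles}

Solutions are understood in the sense of \cite{BD}.

\begin{defi}\label{def}
A $C^1$ function $u$ is a supersolution of $|\nabla u|^\alpha\M(D^2u)+f(u)=0$ in an open
set if at each point $x_0$ of that set:
\begin{itemize}
\item[(i)] $f(u(x_0))\le0$ if $u$ is constant near $x_0$;
\item[(ii)] $|\nabla\varphi|^\alpha\M(D^2\varphi)+f(u)\le0$ at $x_0$ whenever
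$\varphi\in C^2$, $\nabla\varphi(x_0)\ne0$ and $u-\varphi$ has a local minimum at $x_0$.
\end{itemize}
Subsolutions are defined with maxima and reversed inequalities. A solution has both
properties.
\end{defi}

All other differential inequalities below are meant in the usual viscosity sense.

\begin{rema}\label{usual}
For $\alpha=0$ the restriction $\nabla\varphi(x_0)\ne0$ can be dropped (compare
\cite{DFQ}). Indeed, suppose the inequality in (ii) fails at $x_0=0$, with
$\nabla\varphi(0)=0$. For small $\eps>0$ the matrix $X=D^2\varphi(0)-\eps I$ is
invertible and $\M(X)+f(u)>0$ near $0$. For small $\xi$, the function
$u-\frac12X(x-\xi)\cdot(x-\xi)$ has a local minimum near $0$. By (ii) it is located at
$\xi$, so $\nabla u(\xi)=0$. Thus $u$ is constant near $0$. Then $X\le0$ and
$f(u(0))\le0$, a contradiction.
\end{rema}

Hopf's lemma, too, needs no information at critical points.

\begin{prop}[Hopf]\label{hopf}
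Let $w\ge0$ be $C^1$ in a connected open set $O$ and satisfy, for some $C\ge0$,
\[
\M^-(D^2w)\le C(|\nabla w|+w)\quad\text{in }O\cap\{\nabla w\ne0\}.
\]
Then $w\equiv0$ or $w>0$ in $O$. If $w>0$ in $O$, $O$ is a ball,
$w\in C^1(\overline O)$ and $w(P)=0$ for some $P\in\partial O$, then $\nabla w(P)\ne0$.
\end{prop}

\begin{proof}
We start with the second assertion, for $O=B(y,r)$. In the annulus $r/2<|x-y|<r$, the
function $\phi=\eps(e^{-k|x-y|^2}-e^{-kr^2})$ has no critical point and satisfies
$\M^-(D^2\phi)>C(|\nabla\phi|+\phi)$ for large $k$. Hence $w-\phi$ has no negative
minimum there. For small $\eps$ we get $w\ge\phi$, so $\nabla w(P)\ne0$. The first
assertion follows, because $\nabla w$ vanishes at interior zeros.
\end{proof}

Each of our comparison results comes from the next lemma, with a suitable $\psi$.

\begin{lemma}\label{change}
Let $u$ be a $C^1$ supersolution and $v$ a $C^1$ subsolution, with values in an open
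interval on which $\psi$ is positive and $C^1$. Let $\Phi'=1/\psi$ and put
\[
U=\Phi(u),\qquad V=\Phi(v),\qquad f_\psi=f/\psi^{1+\alpha}.
\]
Where $\nabla u$ and $\nabla v$ are nonzero, and everywhere if $\alpha=0$,
\begin{equation}\label{diff}
\M^-\big(D^2(U-V)+\psi'(u)\nabla U\otimes\nabla U-\psi'(v)\nabla V\otimes\nabla V\big)
\le\frac{f_\psi(v)}{|\nabla V|^{\alpha}}-\frac{f_\psi(u)}{|\nabla U|^{\alpha}}.
\end{equation}
In particular, suppose that $\psi$ is concave and that $V-U$ has a positive local
maximum at a point where $\nabla U=\nabla V=p$. If $p\ne0$ or $\alpha=0$, then at that
point
\begin{equation}\label{max}
0\le a|p|^{2+\alpha}\big(\psi'(u)-\psi'(v)\big)\le f_\psi(v)-f_\psi(u).
\end{equation}
\end{lemma}

\begin{proof}
The chain rule, applied to test functions, gives
\[
\M(D^2U+B_u)+k_u\le0,\qquad B_u=\psi'(u)\nabla U\otimes\nabla U,\quad
k_u=f_\psi(u)|\nabla U|^{-\alpha},
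\]
and the reverse inequality for $V$. Since $u$ and $v$ are $C^1$, we may regard
$B_u,B_v,k_u,k_v$ as given continuous functions of $x$.

Let $U-V-\varphi$ have a strict local minimum at $x_0$, with $\varphi\in C^2$. Then
$(U-\varphi)(x)-V(y)+j|x-y|^2$ has local minima $(x_j,y_j)\to(x_0,x_0)$. The
Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} provides at such a minimum matrices
$X_j\ge Y_j$, with $X_j$ in the closed second order subjet of $U-\varphi$ at $x_j$ and
$Y_j$ in the closed superjet of $V$ at $y_j$. Hence
\[
\M\big(X_j+D^2\varphi(x_j)+B_u(x_j)\big)+k_u(x_j)\le0\le
\M\big(Y_j+B_v(y_j)\big)+k_v(y_j).
\]
Subtracting and letting $j\to\infty$ gives $\M^-(D^2\varphi+B_u-B_v)\le k_v-k_u$ at
$x_0$. This is \eqref{diff}, and a constant test function yields \eqref{max}.
\end{proof}

From now on $u$ is the solution in Theorem~\ref{main}. If $u\equiv0$, then $c=0$, and
$f(0)=0$ by Definition~\ref{def}. Replacing $u$, $f(s)$, $\M^\pm$ by $-u$, $-f(-s)$,
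$\M^\mp$ preserves the three cases. So we assume
\[
u\ge0,\qquad M:=\max u>0,\qquad c\le0.
\]

\begin{lemma}\label{sign}
In Cases 1 and 2, $f(s)/s^{1+\alpha}$ is positive and nonincreasing on $(0,M)$. In these
cases, and in Case 3 if $f(0)\ge0$, we have $u>0$ in $\Omega$ and $c<0$.
\end{lemma}

\begin{proof}
In Cases 1 and 2, either $f$ or $f(s)/s^{1+\alpha}$ is nonincreasing. If $f(s_0)\le0$
for some $s_0\in(0,M)$, then $f\le0$ on $[s_0,M]$. Proposition~\ref{hopf}, applied to
$M-u$ in $\{u>s_0\}$, shows that the compact set $\{u=M\}$ is open, which is absurd. So
$f>0$ on $(0,M)$, and the first assertion follows. For the second, apply
Proposition~\ref{hopf} to $u$, in $\Omega$ and then in an interior tangent ball.
\end{proof}

We extend $u$ by zero to $\R^N$. A \emph{copy} of $u$ is a function $v=u\circ T$, where
$T$ is an isometry of $\R^N$. It solves the same equation in $T^{-1}\Omega$. Constants
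below may depend on $u$, but not on $T$.

We need two comparison results between $u$ and its copies. The first allows us to apply
Hopf's lemma to a difference even if $f$ is not Lipschitz; see \cite{KN} for a related
semilinear result. The second replaces the weak comparison theorems used in \cite{BD}.

\begin{prop}\label{strong}
There are $C_0>0$, $\eta_0\in(0,\infty]$, and $\Phi_0\in C^2([0,\eta_0))$ with
$0<\Phi_0'\le\Phi_0'(0)=1$, such that for every copy $v=u\circ T$ the function
$w=\Phi_0(u)-\Phi_0(v)$ satisfies
\begin{equation}\label{lin}
\M^-(D^2w)\le C_0(|\nabla w|+w)
\end{equation}
in each open subset of $\Omega\cap T^{-1}\Omega$ where $v\le u<\eta_0$. In Case 3 one
can take $\eta_0=\infty$.
\end{prop}

\begin{prop}\label{weak}
In Cases 1 and 2, if $v$ is a copy of $u$ and $D$ is a connected component of
$\{v>u\}$, then $\inf_Du=0$.
\end{prop}

To measure the variation of $f$, let $\omega(s)=s+h(s)+g(s)$ in Case 2, and let
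$\omega(s)$ be a large multiple of $s$ otherwise. Then $\omega$ is continuous and
increasing, $\omega(0)=0$, and $|f(s)-f(r)|+|s-r|\le|\omega(s)-\omega(r)|$ on $[0,M]$.
Consequently, on a subinterval of $[0,M]$ where $\frac12\le\psi\le2$ and
$|\psi'|\le\ell$,
\begin{equation}\label{var}
|f_\psi(s)-f_\psi(r)|\le C(\ell)\,|\omega(s)-\omega(r)|,
\end{equation}
with a constant that depends on $\psi$ only through $\ell$.

\begin{proof}[Proof of Proposition~\ref{strong}]
In Case 3 this is \eqref{diff} with $\psi=1$. In the other cases take
$\psi(s)=1+K\int_0^s\omega$ and $\Phi_0'=1/\psi$. Given $K>0$, Lemma~\ref{sign} lets us
choose $\eta_0\le\min(1,M)$ such that $K\omega(\eta_0)\le1$ and $|\nabla u|\ge|c|/2$ in
$\Omega\cap\{u<\eta_0\}$. In the set considered we then have $1\le\psi\le2$,
$0\le\psi'\le1$, and $|\nabla U|,|\nabla V|\in[\,|c|/4,\|\nabla u\|_\infty]$. The matrix
added to $D^2w$ in \eqref{diff} equals
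\[
K\big(\omega(u)-\omega(v)\big)\nabla U\otimes\nabla U
+\psi'(v)\big(\nabla U\otimes\nabla U-\nabla V\otimes\nabla V\big).
\]
By \eqref{var} we obtain, with $C$ independent of $K$,
\[
\M^-(D^2w)+\frac{ac^2K}{16}\big(\omega(u)-\omega(v)\big)
\le C\big(\omega(u)-\omega(v)\big)+C|\nabla w|.
\]
Take $K=16C/(ac^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weak}]
Suppose $\inf_Du>\sigma>0$, and take $\psi(s)=s-\sigma$ in Lemma~\ref{change}. By
Lemma~\ref{sign}, $f_\psi$ is strictly decreasing on $(\sigma,M]$. The function $V-U$
vanishes on $\partial D$, so it attains its maximum $m>0$ over the compact set
$\overline D$ at some $x_0\in D$.

To avoid critical points we translate $u$, in the spirit of \cite{BB}. The point $x_0$
is not a local minimum of $u$. Otherwise $u$ would be constant near $x_0$ by
Proposition~\ref{hopf}, although $0<u(x_0)<M$ and hence $f(u(x_0))>0$. Fix $r>0$ so
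small that $u(x+\xi)>\sigma$ and $|U(x+\xi)-U(x)|<m$ for $x\in\overline D$,
$|\xi|\le r$. For small $\eps>0$ we then have
\[
\max_{x\in\overline D,\ |\xi|\le r}\big(V(x)-U(x+\xi)-\eps|\xi|\big)>m.
\]
A maximum point $(x,\xi)$ has $x\in D$ and $\xi\ne0$. Shortening $\xi$ shows that
$\nabla U(x+\xi)\cdot\xi\le-\eps|\xi|$. So $V-U(\cdot+\xi)$ has a positive local maximum
at $x$, with $p\ne0$. Now \eqref{max}, applied to $u(\cdot+\xi)$ and $v$, contradicts
the strict decrease of $f_\psi$.
\end{proof}

\section{Proof of the main result}

The Neumann condition enters through the two results below. For $x\in\Omega$ we write
$d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{lemma}\label{grad}
If $c<0$, there are $\rho,C_1>0$ such that
\[
u\ge|c|d/2\quad\text{and}\quad|\nabla u|\ge|c|-C_1u\qquad
\text{in }\Omega\cap\{d\le\rho\}.
\]
\end{lemma}

If $c=0$ we put $\rho=\infty$. In both cases the \emph{boundary layer} of height $\eta$
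is
\[
S_\eta=\{x\in\Omega:\ d(x)<\rho,\ u(x)<\eta\}.
\]

\begin{prop}\label{layer}
If $\eta>0$ is small enough, then for every copy $v=u\circ T$, no connected component
$D$ of $\{v>u\}$ satisfies $T(D)\subset S_\eta$.
\end{prop}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sign}, $c=0$ occurs only in Case 3 with $f(0)<0$. In that situation we
assume, until Step 4, that $u>0$ in $\Omega$. Fix $\eta<\eta_0$ as in
Proposition~\ref{layer}, with $\eta<|c|\rho/2$ if $c<0$.

Choose a direction, say $e_1$. Write $x=(x_1,x')$ and $u_t(x)=u(2t-x_1,x')$. The
inequality
\begin{equation}\label{mp}
u_t\le u\quad\text{in }\{x_1>t\}
\end{equation}
holds for very negative $t$ and fails for large $t$. Let $t^\star$ be the infimum of the
values of $t$ for which it fails. Translate so that $t^\star=0$, and put $v=u_0$. Then
\eqref{mp} holds for all $t\le0$. So $v\le u$ in $\{x_1\ge0\}$, and $u$ is nondecreasing
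in $x_1$ in $\{x_1\le0\}$.

For small $t>0$ we have
\begin{equation}\label{left}
\Omega\cap\{x_1<t,\ u<\eta\}\subset S_\eta.
\end{equation}
This is trivial if $c=0$. If $c<0$, then $u>\eta$ on $\{d=\rho\}$, so by monotonicity
the compact set $\{d\ge\rho,\ u\le\eta\}$ lies in $\{x_1>0\}$, which gives \eqref{left}.
In particular $u>0$ in $\Omega\cap\{x_1\le0\}$.

\medskip\noindent
\textbf{Step 1.} \emph{There is a point $P$ with $P_1\ge0$,
$u(P)=v(P)\in[\eta,\eta_0)$ and $\nabla u(P)=\nabla v(P)$.}

Take $t_j\downarrow0$ for which \eqref{mp} fails. Since $u_{t_j}=u$ on $\{x_1=t_j\}$,
some component $D_j$ of $\{u_{t_j}>u\}$ lies in $\{x_1>t_j\}$. By \eqref{left} and
Proposition~\ref{layer}, for large $j$ there is $P^j\in D_j$ with
$u_{t_j}(P^j)\ge\eta$.

In Cases 1 and 2 we can even take $u_{t_j}(P^j)=\eta$. Indeed $u_{t_j}\to v$ uniformly
and $v\le u$ in $D_j$, so Proposition~\ref{weak} gives $\inf_{D_j}u_{t_j}\to0$, and
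$D_j$ is connected. In Case 3, recall that $\eta_0=\infty$.

In all cases a limit point $P$ of $(P^j)$ satisfies $u(P)=v(P)\in[\eta,\eta_0)$. If
$P_1>0$, then $u-v$ has a local minimum at $P$, and the gradients agree. If $P_1=0$, the
mean value theorem between $P^j$ and its mirror image in $\{x_1=t_j\}$ gives
$\partial_1u(P)\le0$. By monotonicity $\partial_1u(P)=0$, and again the gradients agree.

\medskip\noindent
\textbf{Step 2.} \emph{$\Omega$ is symmetric about $\{x_1=0\}$, and $u>0$ in $\Omega$.}

Let $E=\{x_1>0,\ 0<v<\eta_0\}$. Propositions~\ref{strong} and~\ref{hopf}, applied in a
small ball $B\subset E$ with $P\in\partial B$, show that $u=v$ in $B$. They also show
that $E\cap\{u=v\}$ is open. So $u=v$ in a component $E_0$ of $E$.

It remains to use the connectedness of $\Omega$. Consider lines parallel to $e_1$. By
monotonicity, each of them meets $E$ in an interval, possibly empty, and hence meets at
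most one component of $E$. Define
\[
\Omega_0=\{x:\ v(|x_1|,x')>0\text{ and the line through }x\text{ meets }E_0\}.
\]
This is a nonempty symmetric open subset of $\{u>0\}$. Let $x\in\partial\Omega_0$ with
$x_1\ge0$. If $v(x)>0$, the line through $x$ and all nearby lines would meet one
component of $E$, necessarily $E_0$, and $x$ would belong to $\Omega_0$. So $v(x)=0$,
and the mirror image of $x$ lies on $\partial\Omega$.

If $x_1>0$, the points of $\Omega_0$ near $x$ belong to $E_0$, where $u=v$. Along them
$u\to0$ and $|\nabla u|\to|c|$. Thus $x\notin\Omega$, because $\nabla u$ vanishes at an
interior zero of $u$, and there is no such zero when $c=0$. We conclude that
$\partial\Omega_0\cap\Omega=\emptyset$, so $\Omega_0=\Omega$.

\medskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

Place the origin at the barycentre of $\Omega$. By Step 2, $t^\star=0$ for every
direction. Using \eqref{mp} for two opposite directions, we see that $u$ is even about
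every hyperplane through the origin. So $u$ is radial and nonincreasing in $|x|$, and
$\Omega=\{u>0\}$ is a ball. Moreover $cu<0$ in $\Omega$ unless $c=0$.

\medskip\noindent
\textbf{Step 4.} \emph{Removal of the extra assumption when $c=0$.}

For $c=0$, Steps 1--3 and Proposition~\ref{layer} use no regularity of $\partial\Omega$,
only that the extended function is $C^1$ and $f(0)<0$. They therefore apply to each
component of $\{u>0\}$, which must be a ball. At the maximum of $u$ in such a ball we
have $f(u)\ge0$, by Remark~\ref{usual}. Since $f(0)<0$ and $u$ is Lipschitz, the radii
are bounded below, so there are finitely many balls. Their closures cover $\Omega$,
since $u$ cannot vanish on an open subset of $\Omega$.

If $N\ge2$, removing the finitely many points of tangency does not disconnect $\Omega$.
So there is only one ball, and it equals $\Omega$. If $N=1$, then $\Omega$ is an
interval, and $u$ is even about its midpoint by uniqueness for the Cauchy problem.
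\end{proof}

We turn to the two postponed proofs.

\begin{proof}[Proof of Proposition~\ref{layer}]
We use Lemma~\ref{change} with the concave function
\[
\psi(s)=1-ks-K\int_0^s\omega,\qquad\Phi(s)=\int_0^s\frac1\psi.
\]
Once $k,K\ge0$ are chosen, we take $\eta\le M$ so small that $K\omega(\eta)\le1$ and
$(k+1)\eta\le\frac12$. Then $\frac12\le\psi\le1$ and $|\psi'|\le k+1$ on $[0,\eta]$.

Suppose $T(D)\subset S_\eta$. The function $V-U$ is positive in the bounded open set $D$
and zero on $\partial D$. So it has a positive maximum at some $x_0\in D$, where
$0\le u<v<\eta$. Let $p=\nabla V(x_0)$.

\emph{Suppose $c<0$.} Choose $k>C_1/|c|$. By Lemma~\ref{grad},
\[
|p|\ge\frac{|c|-C_1v(x_0)}{1-kv(x_0)}>|c|.
\]
If $x_0\notin\Omega$, then $U(x_0)=0$, and the Neumann condition gives
\[
V(x)-V(x_0)\le U(x)\le\big(|c|+o(1)\big)|x-x_0|\quad\text{as }x\to x_0.
\]
This would force $|p|\le|c|$. Hence $x_0\in\Omega$, and $\nabla U(x_0)=p\ne0$, so that
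$u(x_0)>0$. Now \eqref{max} and \eqref{var} give, at $x_0$,
\[
a|c|^{2+\alpha}K\big(\omega(v)-\omega(u)\big)\le C_2\big(\omega(v)-\omega(u)\big),
\]
where $C_2$ is the constant of \eqref{var} for $\ell=k+1$. This is false if $K$ was
chosen large enough.

\emph{Suppose $c=0$}, so that $\alpha=0$, $f$ is Lipschitz and $f(0)<0$. The extended
function $u$ is $C^1$, and it satisfies (i) and (ii) of Definition~\ref{def} in all of
$\R^N$. Choose $K=0$ and $k>2\operatorname{Lip}(f)/|f(0)|$. For small $\eta$, the
function $f_\psi(s)=f(s)/(1-ks)$ is strictly decreasing on $[0,\eta]$. This contradicts
\eqref{max}, wherever $x_0$ lies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{grad}]
We apply the usual boundary barrier to a derivative of $u$. Recall that $d$ is $C^2$
near $\partial\Omega$, up to the boundary \cite[Lemma 14.16]{GT}. For
$P\in\partial\Omega$ and small $\rho\le1$, set
\[
e=-\vec n(P),\qquad O=\Omega\cap B(P,\rho),\qquad b=|x-P|^2+d-d^2/\rho.
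\]
In $O$ we have $b\ge|x-P|^2$, $|\nabla b|\le3$ and $\M^+(D^2b)\le C-2a/\rho$. Fix
$\rho$, independently of $P$, so small that
\[
\M^+(D^2b)+C_0|\nabla b|\le-1,\qquad\partial_eu\ge|c|/2,\qquad u<\eta_0
\qquad\text{in }\overline O.
\]

The positive function $q=\partial_e\Phi_0(u)$ is the locally uniform limit in $O$ of
$\big(\Phi_0(u)-\Phi_0(u(\cdot-\tau e))\big)/\tau$ as $\tau\downarrow0$. Viscosity
inequalities pass to such limits, so $q$ satisfies \eqref{lin}. At an interior minimum
of $q+\Lambda b$, with $\Lambda>0$, this gives
$\Lambda\le C_0q\le C_0\|\nabla u\|_\infty$. So for large $\Lambda$ the minimum of
$q+\Lambda b$ over $\overline O$ is attained on $\partial O$.

On $\partial O\cap\partial\Omega$, the boundary conditions give
\[
q=|c|\,\vec n(x)\cdot\vec n(P)=|c|-\frac{|c|}2|\vec n(x)-\vec n(P)|^2\ge|c|-C|x-P|^2.
\]
On the rest of $\partial O$ we have $b\ge\rho^2$. Hence $q+\Lambda b\ge|c|$ in
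$\overline O$, for some $\Lambda$ independent of $P$.

Finally, given $x\in\Omega$ with $d(x)\le\rho$, let $P$ be a nearest boundary point, so
that $x=P+d(x)e$. Then $u(x)\ge|c|d(x)/2$ and $b(x)\le d(x)$. Therefore
\[
|\nabla u(x)|\ge q(x)\ge|c|-\Lambda d(x)\ge|c|-\frac{2\Lambda}{|c|}\,u(x).\qedhere
\]
\end{proof}

\end{document}
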